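# The regularity of the Hartman–Grobman conjugacy and the Hölder classification of hyperbolic equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every hyperbolic fixed point of a $C^{1,1}$ map or flow in $\mathbb R^d$ is linearized by a homeomorphism that is tangent to the identity and that, together with its inverse, is Lipschitz up to a power of the logarithm. No condition on resonances or Jordan blocks is needed. The class $C^{1,1}$ is a sharp threshold: for $C^{1,\alpha}$ systems with $0\le\alpha<1$, the best Hölder exponent valid for all spectra is positive but exponentially small in $d$. We also compute the optimal Hölder exponent of an orbit equivalence between any two hyperbolic equilibria of $C^{1,1}$ vector fields. The linear case proves a conjecture of Berger and Wynne.

## 1. Introduction

A *hyperbolic germ* in $\mathbb R^d$ is one of the following:

- a local diffeomorphism $F$ fixing $0$, such that $A=DF(0)$ has no eigenvalue of modulus one;
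- a vector field $V$ vanishing at $0$, with flow $\varphi_t$, such that $B=DV(0)$ has no eigenvalue on the imaginary axis. In this case put $F=\varphi_1$ and $A=e^B$.

Its *exponents* are the logarithms of the moduli of the eigenvalues of $A$. A *linearization* is a local homeomorphism $h$ fixing $0$ such that, near $0$, we have $h\circ F=Ah$, respectively $h\circ\varphi_t=e^{tB}h$ for $|t|\le1$. It is *bi-$\beta$-Hölder* if $h$ and $h^{-1}$ are both $\beta$-Hölder. Throughout,
$$\ell(t)=1+|\log t|.$$

Berger and Wynne [BW] classified linear flows up to Hölder equivalence. They found the optimal exponent between two linear sinks and conjectured the answer for linear saddles. To classify nonlinear equilibria in the same way, one must also know how much regularity the Hartman–Grobman theorem can provide. We address both problems.

### Previous results

- Every $C^1$ hyperbolic germ has a bi-Hölder linearization, with an exponent that depends on the spectrum [BV, BR].
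- Hartman [Ha] obtained $C^1$ linearizations for $C^{1,1}$ contractions and planar saddles. He also found an analytic saddle in $\mathbb R^3$ with no Lipschitz linearization. Belitskii [Be] obtained $C^1$ linearizations when no exponent is the sum of a negative and a positive exponent. The planar $C^1$ theory was recently completed in [TL].
- A linearization can be chosen differentiable at $0$ [GHR, ZLZ]. Van Strien [vS] claimed that for $C^2$ maps it can be Hölder at the same time, but his proof had a gap [Ra]. The claim was proved in [DZZ], again with an exponent depending on the spectrum.
- Exponents arbitrarily close to $1$ were obtained by Rayskin [Ra] for Hartman's example, and by Tan [Ta] for $C^{1,1}$ maps under spectral inequalities. Zhang and Zhang [ZZ] obtained them for resonant $C^\infty$ maps, with the linearization allowed to depend on the exponent.
- Linearizations with logarithmic expansions are known for smooth germs with semisimple linear part [BN, KL]. See [KL, §1.1] for a recent survey.

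### New results

**Theorem A.** *There is $N=N(d)$ such that every $C^{1,1}$ hyperbolic germ in $\mathbb R^d$ has a linearization $h$ satisfying, near $0$,*
$$|h^{\pm1}(x)-h^{\pm1}(y)|\le C|x-y|\,\ell(|x-y|)^N,\qquad |h^{\pm1}(x)-x|\le C|x|^2\,\ell(|x|)^N .$$
*Off the stable and unstable manifolds, $h$ is a $C^1$ diffeomorphism.*

Thus a single linearization is differentiable at $0$ and bi-$\beta$-Hölder for all $\beta<1$, whatever the linear part. The next theorem describes what happens with less smoothness, and shows that the logarithms are needed.

**Theorem B.**

(a) *Every $C^1$ hyperbolic germ with $m$ distinct exponents has a bi-$\beta$-Hölder linearization for each $\beta<3^{1-m}$.*

(b) *Let $0<\alpha<1$, $n\ge1$, $d\ge 2n+1$ and $\beta>\left(\frac{1+\alpha}2\right)^n$. There is a hyperbolic $C^{1,\alpha}$ vector field on $\mathbb R^d$ whose time-one map has no bi-$\beta$-Hölder linearization.*

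(c) *There is a hyperbolic quadratic vector field on $\mathbb R^{2n+1}$ whose time-one map has no linearization satisfying the first estimate of Theorem A with $N<n$.*

Let $\beta(d,\alpha)$ be the supremum of those $\beta\le 1$ for which every $C^{1,\alpha}$ hyperbolic germ in $\mathbb R^d$ has a bi-$\beta$-Hölder linearization, where $C^{1,0}=C^1$. Theorems A and B give
$$\beta(d,1)=1,\qquad 3^{1-d}\le\beta(d,\alpha)\le\Big(\frac{1+\alpha}2\Big)^{\lfloor (d-1)/2\rfloor}\quad(0\le\alpha<1).$$
We do not determine the exact value for $\alpha<1$, or the least possible $N(d)$.

An *orbit equivalence* between two vector fields is a local homeomorphism $h$ fixing $0$ such that $h$ and $h^{-1}$ map orbit arcs to orbit arcs. Let $V,V'$ have exponents $\lambda_1\le\dots\le\lambda_d$ and $\lambda'_1\le\dots\le\lambda'_d$, listed with multiplicity. Put
$$\rho_+(V,V')=\frac{\min_j\lambda_j/\lambda_j'}{\max_j\lambda_j/\lambda_j'}$$
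if all the ratios are positive, and $\rho_+(V,V')=0$ otherwise. Put $\rho(V,V')=\max\{\rho_+(V,V'),\rho_+(-V,V')\}$. When positive, this is the Lyapunov cross ratio of [BW].

**Theorem C.** *Let $V,V'$ be hyperbolic $C^{1,1}$ vector fields on $\mathbb R^d$ and let $0<\beta\le1$. The following are equivalent.*

1. *For each $\gamma<\beta$ there is a bi-$\gamma$-Hölder orbit equivalence between $V$ and $V'$.*
2. *For some constant $c\ne0$, the flows of $V$ and $cV'$ are locally conjugate by a homeomorphism that is bi-$\gamma$-Hölder for all $\gamma<\beta$.*
3. *$\beta^2\le\rho(V,V')$.*

For linear fields, (1)⇒(3) proves the conjecture at the end of [BW, §4]. For $\beta=1$, the theorem says that the list of exponents, up to a common factor, is a complete invariant of nonlinear hyperbolic equilibria under all-Hölder equivalence.

Theorem A is proved in three steps. Section 3 constructs an almost Lipschitz semiconjugacy by induction over intervals of the spectrum. That construction does not ensure injectivity, so Section 4 smooths the semiconjugacy, at a very small scale, where orbits pass closest to $0$. Section 5 inverts the result, using the fact that its Jacobian is nearly constant along orbits. Sections 6 and 7 prove Theorems B and C.

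## 2. Preliminaries

In Sections 2–6, $\lambda_1<\dots<\lambda_m$ are the *distinct* exponents, and
$$\mathbb R^d=E_1\oplus\dots\oplus E_m=E^s\oplus E^u$$
are the corresponding $A$-invariant splittings. We write $x=\sum x_k=x_s+x_u$ and $F=A+f$. The partial derivative along $E_k$ is $\partial_k$. With $\langle n\rangle=1+|n|$, the Jordan form gives
$$C^{-1}\langle n\rangle^{-d}e^{\lambda_kn}|v|\le|A^nv|\le C\langle n\rangle^de^{\lambda_kn}|v|\qquad(v\in E_k,\ n\in\mathbb Z).\tag{2.1}$$

Choose $\kappa>0$ and an inner product making the $E_k$ orthogonal, such that $\|A|_{E^s}\|\le e^{-2\kappa}$ and $\|A^{-1}|_{E^u}\|\le e^{-2\kappa}$. For $\delta<1/2$ let
$$Q_\delta=\{|x_s|<\delta,\ |x_u|<\delta\}.$$
Constants $C,c>0$ may depend on the germ. In Sections 3–5, all powers of $\ell$ depend only on $d$.

**Lemma 1.** *Let $\Sigma$ be a finite union of proper linear subspaces, and let $\Lambda(x)=\ell(\operatorname{dist}(x,\Sigma))^p$.*

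(a) *If an ellipsoid lies in the unit ball and contains a ball of radius $t$, then the mean of $\Lambda$ over it is at most $C\ell(t)^p$.*

(b) *Suppose that $g$ is continuous near $0$, locally Lipschitz off $\Sigma$, and $\|Dg\|\le C\Lambda$ almost everywhere. Then, near $0$, $g\in W^{1,1}$ and $|g(x)-g(y)|\le C|x-y|\,\ell(|x-y|)^p$.*

*Proof.* (a) It suffices to treat one hyperplane $\{\xi=0\}$, with $\xi$ a unit linear form. The distribution of $\xi$ on the ellipsoid has density at most $C/t$. So the mean is at most $\ell(t)^p+Ct^{-1}\int_0^t\ell^p\le C\ell(t)^p$.

(b) On almost every line in a generic direction, $g$ is continuous, is locally Lipschitz off a finite set, and has integrable derivative. Hence $g\in W^{1,1}$. By (a) and the Poincaré inequality, the means of $g$ over a ball of radius $2t$ and over a sub-ball of radius $t$ differ by at most $Ct\ell(t)^p$. Summing over dyadic scales below $2|x-y|$ gives the estimate. ∎

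## 3. An almost Lipschitz semiconjugacy

**Proposition 2.** *Let $F$ be $C^{1,1}$ and let $\Sigma_0=\bigcup_k\{x_k=0\}$. There are $p=p(d)$ and a continuous map $G$ near $0$, locally Lipschitz off $\Sigma_0$, such that $G\circ A=F\circ G$ and*
$$|G(x)-x|\le C|x|^2\ell(|x|)^p,\qquad \|DG(x)-\mathrm{Id}\|\le C|x|\,\ell(\operatorname{dist}(x,\Sigma_0))^p\quad\text{a.e.}\tag{3.1}$$

We solve this equation on larger and larger spectral subspaces. It is the invariance equation of the parameterization method [CFL]. Separating the nonlinearity according to sums of two exponents is in the spirit of [Be].

### Weights

For an integer interval $I=[i,j]\subset[1,m]$, let $E_I=\bigoplus_{k\in I}E_k$ and
$$\Omega_I=\{x\in E_I:\ x_k\ne0\text{ for all }k\in I\}.$$
Functions on $E_I$ are extended to larger spaces by orthogonal projection. Put $\nu=\lambda_i+\lambda_j$ and
$$w_0=|x_i||x_j|,\qquad L_0=\ell(|x_i|)\,\ell(|x_j|).$$
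For $k\in I$ put
$$w_k=|x_i|^{\theta_k}|x_j|^{1-\theta_k},\qquad \theta_k=\frac{\lambda_k-\lambda_i}{\lambda_j-\lambda_i},\qquad L_k=L=\prod_{l\in I}\ell(|x_l|),$$
with $w_i=|x_i|$ if $i=j$. Products of $w_0$ with logarithms are set equal to $0$ where $w_0=0$.

Up to polynomial factors, $w_0(A^nx)$ scales like $e^{\nu n}$ and $w_k(A^nx)$ scales like $e^{(\nu-\lambda_k)n}$. To treat values and derivatives together, write $\partial_0u=u$.

**Claim.** *For each interval $I$ there is a continuous map $u_I$ from a neighbourhood of $0$ in $E_I$ to $\mathbb R^d$, locally Lipschitz on $\Omega_I$, such that*
$$|\partial_ku_I|\le Cw_kL_k^p\qquad(k\in\{0\}\cup I),\tag{3.2}$$
*and such that $G_I(x)=x+\sum_{J\subset I}u_J(x)$ satisfies $G_I\circ A=F\circ G_I$ near $0$ in $E_I$.*

The sum runs over nonempty subintervals, and derivative bounds hold almost everywhere. The Claim gives Proposition 2 with $G=G_{[1,m]}$ and a larger $p$. Indeed, $w_k\le|x|$ for $k\in I$, and $t\ell(t)^p$ is increasing for small $t$.

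### The linear equation

Fix $I$ and suppose first that $\lambda_i<0$. Let $\Pi$ be the projection onto $\bigoplus_{\lambda_l\le\nu}E_l$. Define
$$\Gamma_n=\begin{cases}A^{n-1}\Pi,&n\ge1,\\ -A^{n-1}(\mathrm{Id}-\Pi),&n\le0,\end{cases}\qquad S\phi(x)=\sum_{n\in\mathbb Z}\Gamma_n\,\phi(A^{-n}x).$$
Whenever the series converges absolutely, $S\phi(Ax)-A\,S\phi(x)=\phi(x)$.

**Lemma 3.** *Given $p$, there is $q=q(p,d)$ with the following property. Let $k\in\{0\}\cup I$ and $\hat w_k=w_kL_k^p\,\ell(|x_s|)^q$. Suppose that $\phi:E_I\to\mathbb R^d$ is supported in $Q_\delta$ and*
$$|\partial_k\phi|\le a\,w_kL_k^p+b\,|x|\,\hat w_k .$$
*Then, on $Q_\delta$,*
$$\sum_n\big|\partial_k(\Gamma_n\,\phi\circ A^{-n})\big|\le C(a+b\,\delta^{1/2})\,\hat w_k,$$
*with $C$ independent of $\delta$. The series converges locally uniformly on $\Omega_I\cap Q_\delta$. For $k=0$ it does so on $\{w_0\neq0\}\cap Q_\delta$.*

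*Proof.* Write $y=A^{-n}x$. Only terms with $y\in Q_\delta$ contribute. We have
$$\|\Gamma_n\|\le C\langle n\rangle^de^{\nu n}\quad(n\ge1),\qquad \|\Gamma_n\|\le Ce^{\nu n-c|n|}\quad(n\le0).$$
Each logarithmic factor changes by a factor of at most $C\langle n\rangle$ between $x$ and $y$. By (2.1) and the scaling of $w_k$, there is $r=r(p,d)$ such that the $n$-th term is at most
$$C\,w_k(x)L_k(x)^p\,\langle n\rangle^r\,\varepsilon_n\,\big(a+b|y|\,\ell(|y_s|)^q\big),$$
where $\varepsilon_n=1$ for $n\ge1$ and $\varepsilon_n=e^{-c|n|}$ for $n\le0$. Take $q=r+1$.

The terms with $n\le0$ decay exponentially, and their sum is at most $C(a+b\delta)\hat w_k$.

For $n\ge1$, the condition $y\in Q_\delta$ forces $n\le C\ell(|x_s|)$. So the terms containing $a$ sum to at most $Ca\hat w_k$. In the terms containing $b$, use $|y|\le|y_s|+|y_u|$.

- Since $|y_u|\le\delta e^{-\kappa n}$, the part containing $y_u$ is at most $Cb\delta\hat w_k$.
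- In the part containing $y_s$, we have $\langle n\rangle^r\le C\ell(|x_s|)^q$ and $|y_s|\ell(|y_s|)^q\le C|y_s|^{1/2}$. The numbers $|y_s|^{1/2}$ grow geometrically with $n$ and are at most $\delta^{1/2}$. So this part is at most $Cb\delta^{1/2}\hat w_k$. ∎

If $\lambda_i>0$, define $\Pi$ using $\lambda_l<\nu$, and use $\ell(|x_u|)$ in $\hat w_k$. The same proof applies with time reversed. In both cases, the extra factor in $\hat w_k$ is at most $\ell(|x_i|)^q$.

### Proof of the Claim

We argue by induction on the length of $I$. On $E_I$ put
$$K=x+\sum_{J\subsetneq I}u_J,\qquad e=F\circ K-K\circ A.$$
The induction hypothesis gives $|K-x|\le C|x|^{3/2}$ and $\|DK\|\le CL^p$.

**Step 1: the defect.** We show that
$$|\partial_ke|\le Cw_kL_k^{2p}\qquad(k\in\{0\}\cup I).\tag{3.3}$$
If $i=j$, then $e=f|_{E_i}$ and this is immediate. If $i<j$, set
$$a=G_{[i+1,j-1]},\qquad b=x_i+\sum_{i\le l<j}u_{[i,l]},\qquad c=x_j+\sum_{i<l\le j}u_{[l,j]},$$
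with $a=0$ when $j=i+1$. Then $K=a+b+c$. Each of $a$, $a+b=G_{[i,j-1]}$ and $a+c=G_{[i+1,j]}$ solves the invariance equation. Hence
$$e=f(a+b+c)-f(a+b)-f(a+c)+f(a).$$
Since $Df$ is Lipschitz, it follows that $|e|\le C|b||c|$ and, for $k\in I$,
$$|\partial_ke|\le C\big(\min(|b|,|c|)\,|\partial_ka|+|c|\,|\partial_kb|+|b|\,|\partial_kc|\big).\tag{3.4}$$

The induction hypothesis gives
$$|b|\le C|x_i|\ell(|x_i|)^p,\qquad |c|\le C|x_j|\ell(|x_j|)^p,\qquad |\partial_ka|\le CL^p.$$
It also gives
$$|\partial_kb|\le C|x_i|^{\theta_k}L^p,\qquad|\partial_kc|\le C|x_j|^{1-\theta_k}L^p.$$
The first of these is clear for $k=i$. For $k>i$, only the terms $u_{[i,l]}$ with $k\le l<j$ contribute. Their weights contain $|x_i|$ to the power $(\lambda_k-\lambda_i)/(\lambda_l-\lambda_i)\ge\theta_k$. The bound for $\partial_kc$ is symmetric.

Substituting these bounds, and using $\min(|x_i|,|x_j|)\le w_k$, proves (3.3).

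**Step 2: the correction.** Let $0\le\zeta\le1$ be a smooth function supported in $Q_\delta$ and equal to $1$ on $Q_{\delta/2}$. Define
$$\mathcal Tu=S\big[\zeta\cdot\big(e+f(K+u)-f(K)\big)\big].$$
If $\mathcal Tu=u$, then $G_I=K+u$ solves the invariance equation near $0$.

Let $\hat w_0$ be the weight from Lemma 3 for the power $2p$. For continuous $u$ on $E_I\cap Q_\delta$, let $\|u\|_0$ be the least constant with $|u|\le\|u\|_0\hat w_0$. By (3.3), $\|\mathcal T0\|_0\le C_1$, with $C_1$ independent of $\delta$.

We have $\hat w_0\le C|x|^{3/2}$. So for small $\delta$, all $u,u'$ in the ball $\|\cdot\|_0\le2C_1$ satisfy $|K+u|\le3|x|$ and
$$|f(K+u)-f(K+u')|\le C|x|\,|u-u'|.$$
By Lemma 3, $\mathcal T$ preserves continuity and is $C\delta^{1/2}$-Lipschitz on this ball. For small $\delta$ it is a contraction of the ball into itself. Let $u_I=\lim \mathcal T^n0$.

**Step 3: derivatives.** Suppose that $u$ lies in the ball and is locally Lipschitz on $\Omega_I$. For $k\in I$,
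$$\partial_k\big(f(K+u)-f(K)\big)=Df(K+u)\,\partial_ku+\big(Df(K+u)-Df(K)\big)\partial_kK .$$
Use (3.3), the bound on $|u|$, and $w_0\le w_k$. They show that the $\partial_k$-derivative of the bracket defining $\mathcal Tu$ is at most
$$C_\delta\,w_kL^{p'}+C|x|\,|\partial_ku|,$$
where $p'=p'(p,d)$ and $C$ does not depend on $\delta$.

Let $\hat w_k$ be the weight for the power $p'$, and put $\|u\|_k=\operatorname{ess\,sup}|\partial_ku|/\hat w_k$. Lemma 3 gives
$$\|\mathcal Tu\|_k\le C_\delta'+C\delta^{1/2}\|u\|_k .$$
Choose $\delta$ so that this last coefficient is also at most $1/2$. Then the iterates $\mathcal T^n0$ are locally Lipschitz on $\Omega_I$ and bounded in every $\|\cdot\|_k$. The weights are continuous on $\Omega_I$, so these bounds pass to the limit. This gives (3.2) with a larger $p$.

There are at most $d$ interval lengths, so the final $p$ depends only on $d$. The Claim and Proposition 2 follow. ∎

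## 4. Smoothing at the closest approach

In this section and in Lemma 5, assume that $E^s$ and $E^u$ are both nonzero. Put
$$\Sigma=E^s\cup E^u,\qquad\sigma(x)=\log\frac{|x_u|}{|x_s|},\qquad\mathcal C_R=\{x\notin\Sigma:|\sigma(x)|\le R\}.$$

Let $F_1,F_2$ be $C^{1,1}$ germs with derivative $A$ at $0$. Let $W_1$ be the union of the local stable and unstable manifolds of $F_1$. A continuous germ $H$ with $H\circ F_1=F_2\circ H$ is *$p$-tame from $F_1$ to $F_2$* if:

- **(T1)** $|H(x)-x|\le C|x|^2\ell(|x|)^p$;
- **(T2)** $H$ is $C^1$ off $W_1$, and $\|DH(x)\|\le C\ell(\operatorname{dist}(x,W_1))^p$;
- **(T3)** $DH(x)\to\mathrm{Id}$ as $x\to0$ in each cone $\mathcal C_R$.

**Proposition 4.** *For some $p=p(d)$ there is a $p$-tame map from $A$ to $F$.*

*Proof.* After cutting off $f$, we may assume that $F$ is a global diffeomorphism and that the derivatives of $F$ and $F^{-1}$ are bounded and Lipschitz. Take $G$ and $p$ from Proposition 2. Fix $\delta$ so that the conclusions of Proposition 2 and Lemma 1(b) hold for $G$ on $Q_{2\delta}$.

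All estimates below concern small $x$ in a fixed but arbitrary cone $\mathcal C_R$. Call $(x,n)$ *admissible* if $A^nx\in Q_\delta$. In that case the intermediate iterates also lie in $Q_\delta$, and $|n|\le\kappa^{-1}\log(1/|x|)$. So there is $M_0$, independent of $R$, such that
$$\|A^{\pm n}\|,\ \operatorname{Lip}(F^n),\ \operatorname{Lip}(DF^n)\le|x|^{-M_0}.\tag{4.1}$$
Put $M=2M_0+3$. Call a $C^1$ map $\Theta$, defined off $\Sigma$ near $0$, *good* if in each cone it satisfies:

1. $|\Theta(x)-G(x)|\le C|x|^{M-1}$;
2. $D\Theta(x)\to\mathrm{Id}$ as $x\to0$;
3. $\|DF^n(G(x))\,D\Theta(x)\,A^{-n}\|\le C\ell(|x|)^p$ for all admissible $(x,n)$.

By (4.1), an error $O(|x|^{M-2})$ in $D\Theta(x)$, or in the point where $DF^n$ is evaluated, changes the product in (3) by only $O(|x|)$. We use this repeatedly.

**A good map.** Let $\eta$ be a smooth probability density supported in the unit ball, and set
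$$\Theta_0(x)=\int G(x+|x|^Mv)\,\eta(v)\,dv .$$
This map is smooth off $0$, and (1) follows from Lemma 1(b).

By (3.1) and Lemma 1(a), the mean of $\|DG-\mathrm{Id}\|$ over the ball $U_x=\{y:|y-x|\le|x|^M\}$ is at most $C|x|\ell(|x|)^p$. Therefore
$$D\Theta_0(x)=\int DG(x+|x|^Mv)\,\eta(v)\,dv+O(|x|^{M-1}),$$
and (2) follows.

Now let $(x,n)$ be admissible. The iterates of $U_x$ between times $0$ and $n$ lie in $Q_{2\delta}$. So $F^n\circ G=G\circ A^n$ on $U_x$, and
$$DF^n(G(y))\,DG(y)\,A^{-n}=DG(A^ny)\qquad\text{for a.e. }y\in U_x.$$
Average this identity against $\eta$. On the left, replacing $G(y)$ by $G(x)$ changes the average by $O(|x|)$. On the right, the ellipsoid $A^nU_x$ contains a ball of radius $|x|^{M+M_0}$, so Lemma 1(a) bounds the average by $C\ell(|x|)^p$. This proves (3).

**Gluing.** The map $\Theta_1=F\circ\Theta_0\circ A^{-1}$ is also good. Properties (1) and (2) are clear. Property (3) for $\Theta_1$ at $(x,n)$ is, up to a negligible error, property (3) for $\Theta_0$ at $(A^{-1}x,n+1)$.

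Let $\chi$ be a smooth function of $\sigma(x)$ with values in $[0,1]$, equal to $0$ for $\sigma\le\kappa$ and to $1$ for $\sigma\ge2\kappa$. Then $|D\chi|\le C/|x|$ and $|\Theta_1-\Theta_0|\le C|x|^{M-1}$. Hence
$$\Theta=(1-\chi)\Theta_0+\chi\Theta_1$$
is good. Since $\sigma(Ax)\ge\sigma(x)+4\kappa$, we have
$$\Theta(Ax)=F(\Theta(x))\qquad\text{whenever }|\sigma(x)|<\kappa.\tag{4.2}$$

**Extension along orbits.** The set $\mathcal D=\{x:\sigma(A^{-1}x)<0\le\sigma(x)\}$ lies in a cone. Each $y\notin\Sigma$ near $0$ is uniquely of the form $y=A^nx$ with $x\in\mathcal D$. For this $x$,
$$|x|\le C|y|,\qquad c|x|^{M_0+1}\le\operatorname{dist}(y,\Sigma)\le|x|.\tag{4.3}$$
Define $H(y)=F^n(\Theta(x))$, and put $H=G$ on $\Sigma$. Then $H\circ A=F\circ H$. By (4.2), $H=\Theta$ on a neighbourhood of $\mathcal D$, so $H$ is $C^1$ off $\Sigma$.

Property (1) and (4.1) give $|H(y)-G(y)|\le C|x|^2$. With (4.3), this proves (T1) and the continuity of $H$ on $\Sigma$.

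Finally, $DH(y)=DF^n(\Theta(x))\,D\Theta(x)\,A^{-n}$. So (T2) follows from (1), (3) and (4.3). Condition (T3) follows from (2), because $n$ stays bounded when $y$ stays in a cone. ∎

## 5. Inversion and the proof of Theorem A

**Lemma 5.** *A $p$-tame map $H$ from $F_1$ to $F_2$ is a homeomorphism near $0$, and $H^{-1}$ is $dp$-tame. Both maps have modulus of continuity $Ct\,\ell(t)^{dp}$.*

*Proof.* By the stable manifold theorem, there are $C^1$ charts, tangent to the identity, in which the stable and unstable manifolds of $F_1$ and $F_2$ are $E^s$ and $E^u$. We work in these charts. Conditions (T2) and (T3) persist, and $H(x)=x+o(|x|)$. For $F=F_1,F_2$ we have, near $0$,
$$e^{-C}|x_s|\le|F(x)_s|\le e^{-\kappa}|x_s|,\qquad e^{\kappa}|x_u|\le|F(x)_u|\le e^{C}|x_u|.\tag{5.1}$$

**Step 1: distance to $\Sigma$.** Fix a small ball about $0$, and let $x$ be much closer to $0$ than its radius. If $x_u\ne0$, then by (5.1) the forward orbit of $x$ leaves the ball at a time $n\asymp\ell(|x_u|)$. At that time, the orbit of $H(x)$ has size comparable to the radius. Hence $H(x)_u\neq0$ and $n\asymp\ell(|H(x)_u|)$. If $x_u=0$, both orbits converge to $0$, so $H(x)_u=0$.

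The same argument applies backward in time. Thus $H^{-1}(E^s)=E^s$ and $H^{-1}(E^u)=E^u$ as germs, and
$$\ell(\operatorname{dist}(H(x),\Sigma))\asymp\ell(\operatorname{dist}(x,\Sigma)).\tag{5.2}$$

**Step 2: the Jacobian.** By (5.1), the sum of the norms of the points of any orbit segment near $0$ is uniformly bounded. In the original coordinates, $\log|\det DF|$ is Lipschitz. Hence
$$|\det DF^n(x)|\asymp|\det A|^n$$
along such segments, for $F=F_1,F_2$. This estimate survives the $C^1$ changes of coordinates.

By (5.1), there is also $R$ such that every small $x\notin\Sigma$ has an iterate in $\mathcal C_R$, with all intermediate iterates of norm at most $C|x|$. At that iterate, $DH$ is close to the identity. Differentiating $H\circ F_1^n=F_2^n\circ H$ now gives $|\det DH(x)|\asymp1$. By Cramer's rule,
$$\|DH(x)^{-1}\|\le C\ell(\operatorname{dist}(x,\Sigma))^{dp}.\tag{5.3}$$

**Step 3: inversion off $\Sigma$.** Let $z\in\mathcal C_R$ be small. Every preimage of $z$ near $0$ lies in the ball $\{|x-z|\le c|z|\}$, and for small fixed $c$ this ball is contained in $\mathcal C_{R+1}$. By (T3), the map $x\mapsto z+x-H(x)$ is a contraction of this ball into itself. So $z$ has exactly one preimage near $0$.

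We transport this statement along orbits, using $|H(x)|\asymp|x|$ to keep both orbits near $0$. It follows that every small $z\notin\Sigma$ has exactly one preimage $h(z)$ near $0$. By the inverse function theorem, (5.2) and (5.3), $h$ is $C^1$ off $\Sigma$ and
$$\|Dh(z)\|\le C\ell(\operatorname{dist}(z,\Sigma))^{dp}.\tag{5.4}$$

**Step 4: injectivity on $\Sigma$.** The only preimage of $0$ is $0$. Suppose that $H(x)=H(x')=z\in E^s\setminus\{0\}$; the case of $E^u$ is symmetric. Then $x,x'\in E^s\setminus\{0\}$.

Fix $0\ne v\in E^u$. The points $z_\varepsilon=H(x+\varepsilon v)$ and $z'_\varepsilon=H(x'+\varepsilon v)$ lie off $\Sigma$, within some distance $t$ of $z$, where $t\to0$ as $\varepsilon\downarrow0$. If $E^s$ is a hyperplane, they lie on the same side of it, since the image of the segment $[x,x']+\varepsilon v$ misses $E^s$.

Join $z_\varepsilon$ to $z'_\varepsilon$ by moving radially out to distance $t$ from $E^s$, following a path of length $O(t)$ at that distance, and moving radially back. Integrating (5.4) along this path gives
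$$|x-x'|=|h(z_\varepsilon)-h(z'_\varepsilon)|\le Ct\,\ell(t)^{dp}.$$
Letting $\varepsilon\to0$ gives $x=x'$.

So $H$ is injective near $0$, and it is a homeomorphism there by invariance of domain. Lemma 1(b) gives both moduli of continuity. The inverse satisfies (T2) by (5.4). In the original coordinates, it inherits (T1) and (T3) from $H$. ∎

*Proof of Theorem A.* For a saddle of a diffeomorphism, apply Lemma 5 to the map $H$ of Proposition 4 and take $h=H^{-1}$.

For a saddle of a vector field, the maps $\varphi_t$ with $|t|\le1$ are uniformly $C^{1,1}$. Let $h$ be the tame linearization of $\varphi_1$ just obtained. Form the classical average of Sternberg and Hartman,
$$\bar h=\int_0^1e^{-tB}\,h\circ\varphi_t\,dt .$$
As a germ, the integrand is $1$-periodic in $t$. Hence $\bar h\circ\varphi_t=e^{tB}\bar h$ near $0$ for $|t|\le 1$.

Each $\varphi_t$ preserves the stable and unstable manifolds and has derivative $e^{tB}$ at $0$. So the integrands satisfy (T1)–(T3) uniformly in $t$, and $\bar h$ is tame from $\varphi_1$ to $A$. Lemma 5 shows that $\bar h$ is the required linearization.

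For a sink, take the product with a one-dimensional linear source, linearize the resulting saddle, and restrict the linearization to the stable manifold $\mathbb R^d\times\{0\}$. Sources are symmetric. ∎

## 6. Proof of Theorem B

### 6.1. Part (a): an exponent independent of the spectrum

We split off the strongest exponents one cluster at a time. Decoupling by invariant foliations, and Hölder estimates for their holonomies, are classical [HPS, PSW, Ta]. The uniform exponent comes from the choice of clusters.

After a cutoff, we may assume that $F=A+f$ is globally defined, with $f(0)=0$, $f$ bounded, and $\operatorname{Lip}f$ as small as we wish. In the flow case, each $\varphi_t$ is also Lipschitz, fixes $0$, and is at bounded distance from $e^{tB}$.

Let $\beta<3^{1-m}$. Using only these properties, we construct by induction on $m$ a map $h$ that fixes $0$, intertwines the dynamics with the linear dynamics, and satisfies
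$$C^{-1}|z-z'|^{1/\beta}\le|h(z)-h(z')|\le C|z-z'|^\beta\quad\text{on bounded sets.}\tag{6.1}$$
By invariance of domain, such a map is a linearization.

**The cluster.** Reversing time if necessary, assume that $\lambda_m=\max_j|\lambda_j|$. Let $k\in[1,m-1]$ be the least integer with
$$\lambda_{m-k+1}-\lambda_{m-k}\ge2\cdot3^{-k}\lambda_m,$$
and put $k=m$ if there is none. Summing the preceding gaps gives $\lambda_{m-k+1}\ge3^{1-k}\lambda_m$.

Let $Y=E_{m-k+1}\oplus\dots\oplus E_m$, and let $X$ be the sum of the other $E_j$. Choose $b$ slightly larger than $\lambda_m$, and $\mu_+$ slightly smaller than $\lambda_{m-k+1}$. If $k<m$, choose $\mu_-$ slightly larger than $\lambda_{m-k}$.

Use the maximum of adapted norms on $X$ and $Y$, and write $\Delta_n=F^nz-F^nz'$. When $\operatorname{Lip}f$ is small, the cone $|\Delta^Y|\ge|\Delta^X|$ is strictly forward invariant. Consequently, for $n\ge0$, we have $|\Delta_{\pm n}|\le e^{bn}|\Delta_0|$ and
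$$\begin{aligned}|\Delta_0|&\le e^{-\mu_+n}|\Delta_n^Y|&&\text{if }|\Delta_0^Y|\ge|\Delta_0^X|,\\ |\Delta_0|&\le e^{\mu_-n}|\Delta_{-n}|&&\text{if }|\Delta_0^Y|<|\Delta_0^X|.\end{aligned}\tag{6.2}$$

**The $Y$ coordinate.** Define
$$g(z)=\lim_{n\to\infty}A^{-n}(F^nz)^Y=z^Y+\sum_{n\ge0}A^{-n-1}f^Y(F^nz).$$
Then $g\circ F=Ag$, and $g(z)-z^Y$ is bounded. Hence, for all $n\ge0$,
$$|g(z)-g(z')|\le e^{-\mu_+n}\big(e^{bn}|z-z'|+C\big).$$
In the first case of (6.2), the same inequality holds with $|g(z)-g(z')|$ and $|z-z'|$ interchanged. Optimizing in $n$ gives Hölder bounds with exponent $\mu_+/b$. Up to an arbitrarily small loss, this exponent is at least $3^{1-k}$. If $k=m$, then $h=g$ satisfies (6.1).

**The $X$ coordinate.** Let $k<m$. We use the Hadamard–Perron theorem for Lipschitz perturbations (see [HPS, §5]). It states that, for small $\operatorname{Lip}f$, the sets
$$W=\{z:|F^nz|=O(e^{\mu_-n})\},\qquad\mathcal F(z)=\{z':|F^{-n}z'-F^{-n}z|=O(e^{-\mu_+n})\}$$
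are graphs of $\frac12$-Lipschitz maps $X\to Y$ and $Y\to X$, respectively. Here $n\to+\infty$.

Thus $W\cap\mathcal F(z)$ is a single point $\pi z$. The map $\pi$ commutes with $F$ and is bounded on bounded sets. By (6.2), $|F^{-n}z-F^{-n}\pi z|\le Ce^{-\mu_+n}$ for $z$ in a bounded set. Pairs of distinct points of $W$ fall under the second case of (6.2), so
$$|\pi z-\pi z'|\le e^{\mu_-n}\big(e^{bn}|z-z'|+Ce^{-\mu_+n}\big).$$
If $(z,z')$ itself falls under the second case, the same inequality holds with $|\pi z-\pi z'|$ and $|z-z'|$ interchanged. Optimizing in $n$ gives the exponent $(\mu_+-\mu_-)/(b+\mu_+)$. Up to an arbitrarily small loss, this is at least $3^{-k}$.

**Induction.** It follows that $z\mapsto((\pi z)^X,g(z))$ satisfies (6.1) with any prescribed exponent below $3^{-k}$. It intertwines $F$ with $F'\times A|_Y$, where $F'$ is $F|_W$ written in the coordinate $X$.

The map $F'$ is again a bounded perturbation of $A|_X$ with small Lipschitz constant, and it has $m-k$ exponents. Applying the induction hypothesis to $F'$ gives any prescribed exponent below $3^{-k}\cdot3^{1-(m-k)}=3^{1-m}$.

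In the flow case, the definitions show that $g\circ\varphi_t=e^{tB}g$, and that $\varphi_t$ preserves $W$ and commutes with $\pi$. The flow induced on $X$ inherits our assumptions. So the construction conjugates the flows as well. ∎

### 6.2. Part (b): exponential loss below $C^{1,1}$

The example is a chain of planar saddles, each driving a much slower one. Every link of the chain costs a factor $\gamma=(1+\alpha)/2$.

Let $\eta>0$ be small and put $\omega_k=\eta^k$. Choose a nonzero function $\phi\ge0$ on $\mathbb R^2$ that is positively homogeneous of degree $1+\alpha$, smooth off $0$, and supported in $\{x/2\le y\le2x\}$. Then $\phi\in C^{1,\alpha}$. In the variables $(x_1,y_1,\dots,x_n,y_n,y_{n+1})$, consider
$$\dot x_k=-\omega_kx_k+\phi(-x_{k-1},-y_{k-1}),\qquad\dot y_k=\omega_ky_k+\phi(x_{k-1},y_{k-1}),$$
with no forcing for $k=1$. If $d>2n+1$, add decoupled equations $\dot v=-v$, and set $v=0$ below.

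Suppose that $h$ is a bi-$\beta$-Hölder linearization of $\varphi_1$, with $\beta>\gamma^n$, on a neighbourhood of the cube $Q=[-R,R]^d$. Let $u$ be its $y_{n+1}$-component. For integers $T$,
$$u(\varphi_Tz)=e^{\omega_{n+1}T}u(z)\tag{6.3}$$
whenever the orbit segment stays in $Q$.

Let $Z_k$ be the invariant subspace on which all variables of index less than $k$ vanish. Write its points as $(x,y,w)$, with $w\in Z_{k+1}$.

**Property $P_k(b)$.** There is $C$ such that the following holds for all small $s>0$ and all $\xi$ with $\xi=0$ or $R/2\le|\xi|\le R$. With $\tau=\log(1/s)/(2\omega_k)$,
$$\begin{aligned}|u(\xi,\pm s,w)-u(\xi,0,w)|&\le Cs^b&&\text{if }\varphi_{[0,\tau]}w\subset Q,\\ |u(\pm s,\xi,w)-u(0,\xi,w)|&\le Cs^b&&\text{if }\varphi_{[-\tau,0]}w\subset Q.\end{aligned}$$
For $k=n+1$ we require only the first line, with $\xi$ and $w$ absent.

Property $P_1(\beta)$ holds by assumption. We claim that, for $k\le n$,
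$$P_k(b)\ \Longrightarrow\ P_{k+1}\Big(\frac{b-\eta}{\gamma+\eta/2}\Big).\tag{6.4}$$

Consider the two points compared in the first line of $P_{k+1}$. Name them $w,w'\in Z_{k+1}$, so that $w'$ is obtained from $w$ by adding $s$ to $y_{k+1}$.

For $r\in[R/2,R]$ and a large integer $T$, put $\delta=e^{-\omega_kT}$. Substituting $t=T/2+t'$ and using homogeneity gives
$$\int_0^Te^{-\omega_{k+1}t}\,\phi\big(re^{-\omega_kt},re^{\omega_k(t-T)}\big)\,dt=c\,r^{1+\alpha}\delta^{\gamma+\eta/2},$$
with $c>0$ independent of $r$ and $T$. Since $\omega_k$ is small, we can choose $r$ and $T$ so that this number equals $s$. For $\eta\le1/6$ and small $s$, we then have $e^{\omega_{k+1}T}\le s^{-1/3}$. In particular, $T$ is less than the time $\tau$ in $P_{k+1}$.

Follow the orbits of $w$, $w'$ and $(r,r\delta,w)$ for $0\le t\le T$. On all three, $|y_{k+1}|\le s^{2/3}$. The coordinate $x_{k+1}$, when present, is either zero or at least $Rs^{1/3}/2$ in absolute value. So level $k+1$ exerts no force on level $k+2$. The later variables therefore move identically on the three orbits, all three stay in $Q$, and
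$$\varphi_T(r,r\delta,w)=(r\delta,r,\varphi_Tw').$$

Put $\mu=e^{-\omega_{n+1}T}$. Since $\phi$ vanishes on the axes, (6.3) gives the equalities in the following chain:
$$\begin{aligned}u(0,0,w)&=\mu\,u(0,0,\varphi_Tw)\approx\mu\,u(r\delta,0,\varphi_Tw)\\&=u(r,0,w)\approx u(r,r\delta,w)\\&=\mu\,u(r\delta,r,\varphi_Tw')\approx\mu\,u(0,r,\varphi_Tw')\\&=u(0,r\delta,w')\approx u(0,0,w').\end{aligned}$$
Each $\approx$ applies $P_k(b)$ with $r\delta$ in place of $s$. This is allowed because $\log(1/(r\delta))/(2\omega_k)\le T$ for large $T$. The total error is $O(\delta^b)$.

For the second line of $P_{k+1}$, reverse time, exchange $x$ and $y$, and use the third quadrant at level $k$. The only change in the estimate is that now $\mu=e^{\omega_{n+1}T}\le\delta^{-\eta}$, so the error is $O(\delta^{b-\eta})$. Since $s\asymp\delta^{\gamma+\eta/2}$, this proves (6.4).

After $n$ applications of (6.4) we obtain $P_{n+1}(b)$, where $b\to\beta/\gamma^n>1$ as $\eta\to0$. Fix $\eta<\beta$ so small that $b>1$.

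Let $z\ne0$ be a small point of the $y_{n+1}$-axis. Then
$$|u(z)|=e^{\omega_{n+1}T}|u(\varphi_{-T}z)|\le Ce^{(1-b)\omega_{n+1}T}\to0\qquad(T\to\infty).$$
So $h(z)$ lies in the unstable subspace and has zero $y_{n+1}$-component. It follows that $|h(\varphi_{-T}z)|\le Ce^{-\omega_nT}$. The Hölder bound for $h^{-1}$ now gives $e^{-\eta\omega_nT}\le Ce^{-\beta\omega_nT}$ for all large $T$. This contradicts $\eta<\beta$. ∎

### 6.3. Part (c): the power of the logarithm

Consider the following extension of Hartman's example:
$$\dot x=-x,\qquad\dot y=2y,\qquad\dot z_1=z_1+xy,\qquad\dot z_k=z_k+z_{k-1}\quad(2\le k\le2n-1).$$
Let $H$ be the inverse of a linearization of $\varphi_1$, and suppose that it has modulus of continuity $Ct\ell(t)^N$. Fix a small $r>0$.

The stable manifold is the $x$-axis, so $H(r,0,0)=(a,0,0)$ with $a\ne0$. The point $H(0,r,0)$ lies in the unstable manifold $\{x=0\}$, on which the flow is linear. Its backward orbit is $O(t^Ne^{-2t})$, so $H(0,r,0)=(0,b,0)$ with $b\ne0$.

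For a large integer $T$, let $(x(t),y(t),z(t))$ be the solution that runs from $H(r,re^{-2T},0)$ to $H(re^{-T},r,0)$ in time $T$. The modulus of continuity gives
$$|z(0)|\le CT^Ne^{-2T},\qquad|z(T)|\le CT^Ne^{-T},\qquad x(0)y(T)\to ab.$$
Put $P(t)=e^{2T-t}z_{2n-1}(t)$. The equations give $P^{(j)}=e^{2T-t}z_{2n-1-j}$ for $j\le2n-2$, and $P^{(2n-1)}=x(0)y(T)$.

So $s\mapsto P(Ts)$ is a polynomial of degree $2n-1$ whose leading coefficient is comparable to $T^{2n-1}$. Its derivatives of orders $0,\dots,n-1$ at $s=0$ and $s=1$ are $O(T^{n-1+N})$. By Hermite interpolation, these values bound all its coefficients. Hence $N\ge n$. ∎

## 7. Proof of Theorem C

Berger and Wynne show that every hyperbolic linear flow is conjugate to the diagonal flow with the same exponents, by a homeomorphism that is bi-$\gamma$-Hölder near $0$ for all $\gamma<1$ [BW, proofs of Lemmas 4.1–4.4]. By this and Theorem A, we may assume that
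$$\varphi_t=\operatorname{diag}(e^{\lambda_jt}),\qquad\psi_t=\operatorname{diag}(e^{\lambda'_jt})$$
are the flows of $V$ and $V'$.

The implication (2)⇒(1) is trivial. For (3)⇒(2) we use the power map of [BW]. After reversing time if necessary, $\rho=\rho_+>0$. Let $c$ be the geometric mean of the largest and smallest of the ratios $\lambda_j/\lambda_j'$, and put
$$h(x)_j=\operatorname{sgn}(x_j)\,|x_j|^{c\lambda_j'/\lambda_j}.$$
This map is bi-$\sqrt\rho$-Hölder and satisfies $h\circ\varphi_t=\psi_{ct}\circ h$.

For (1)⇒(3), let $h$ be a bi-$\gamma$-Hölder orbit equivalence. We must show that $\gamma^2\le\rho$. This is trivial for $d=1$, so let $d\ge2$.

### Orientation

The form $\mathcal Q(y)=\sum_j\operatorname{sgn}(\lambda_j')y_j^2$ increases strictly along nonconstant $\psi$-orbits. Hence $\mathcal Q(h(\varphi_1x))-\mathcal Q(h(x))$ does not vanish on a punctured ball about $0$, and so it has constant sign there. Replacing $V$ by $-V$ if necessary, we may assume that $h$ preserves the direction of time.

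Then $h$ matches the stable subspaces, and also the unstable subspaces. By invariance of domain, their dimensions agree. Let $s_1\ge\dots\ge s_k>0$ and $s'_1\ge\dots\ge s'_k>0$ be the contraction rates. Call a small point $p\in E^s$ *generic* if $p_k\ne0$ and $h(p)_k\ne0$. If $k\ge1$, generic points exist, because both conditions define open dense sets near $0$ in $E^s$.

### Comparing passage times

The next lemma shows that each sufficiently long orbit segment starting near a generic point obeys the constraints from all the contraction rates at once.

**Lemma 6.** *Let $p$ be generic, let $z^n\to p$, and let $T_n\to\infty$. Assume that the arcs $\varphi_{[0,T_n]}z^n$ stay in a sufficiently small neighbourhood of $0$. Define $T_n'>0$ by $h(\varphi_{T_n}z^n)=\psi_{T_n'}h(z^n)$. Then*
$$s_i'T_n'\ge\gamma s_iT_n-C\qquad(1\le i\le k).$$

*Proof.* The point $\varphi_{T_n}z^n$ is within $Ce^{-s_kT_n}$ of $E^u$. So its image is within $Ce^{-\gamma s_kT_n}$ of $E^u$. For large $n$, the $k$-th coordinate of that image has absolute value at least $ce^{-s_k'T_n'}$. This proves the case $i=k$.

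Let $i<k$, and suppose that $s_i'T_n'-\gamma s_iT_n\to-\infty$ along a subsequence. Let $D$ be a small disc about $0$ in the span of the first $i$ coordinate vectors. For $v\in D$, write
$$h\big(\varphi_{T_n}(z^n+v)\big)=\psi_{T_n'+\theta_n(v)}\,h(z^n+v).$$
The points $\varphi_{T_n}(z^n+v)$ and $\varphi_{T_n}z^n$ are within $Ce^{-s_iT_n}$ of each other. Comparing the $l$-th coordinates of their images gives, for $i\le l\le k$,
$$\big|e^{-s_l'\theta_n(v)}h(z^n+v)_l-h(z^n)_l\big|\le Ce^{s_l'T_n'-\gamma s_iT_n}\to0.\tag{7.1}$$
Taking $l=k$ shows that
$$\theta_n(v)\to\theta(v)=\frac1{s_k'}\log\frac{h(p+v)_k}{h(p)_k}.$$
The function $\theta$ is continuous and small on $D$.

Put $g(v)=\psi_{\theta(v)}h(p+v)\in E^s$. By (7.1), $g(v)_l=h(p)_l$ for $i\le l\le k$. So $g$ maps $D$ continuously into an affine space of dimension $i-1$.

The points $p+v$ all have the same nonzero $k$-th coordinate, so they lie on distinct orbits. Hence $g$ is injective. Since $\dim D=i$, this contradicts invariance of domain. ∎

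### Conclusion

Choose a generic point $p\in E^s$, and a point $q\in E^u$ that is generic for the reversed flows. If one of the two subspaces is trivial, take the corresponding point to be $0$. Put
$$z^n=p+\varphi_{-n}q,\qquad T_n=n.$$
Then $z^n\to p$ and $\varphi_nz^n\to q$. Let $T_n'$ be the duration of the image arc.

Apply Lemma 6 to these arcs, in forward time for the stable exponents and in backward time for the unstable ones. In particular $T_n'\to\infty$, so the lemma also applies to $h^{-1}$ and the image arcs. We obtain, for every $j=1,\dots,d$,
$$\gamma\,\frac{\lambda_j}{\lambda_j'}\le\liminf_{n\to\infty}\frac{T_n'}{n}\le\limsup_{n\to\infty}\frac{T_n'}{n}\le\frac1\gamma\,\frac{\lambda_j}{\lambda_j'}.$$
The middle terms do not depend on $j$. Hence
$$\gamma^2\max_j\frac{\lambda_j}{\lambda_j'}\le\min_j\frac{\lambda_j}{\lambda_j'},$$
which gives $\gamma^2\le\rho$. Letting $\gamma\uparrow\beta$ proves (3). ∎
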